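\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Syzygies of ruled varieties over a curve]{On Park's Theorem on Syzygies of Ruled Varieties over a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:X=\P_C(\cE)\to C$ be a $\P^n$-bundle over a smooth projective curve, with tautological line bundle $H$. E. Park proved that Property $N_p$ passes from $(\P^n,\cO_{\P^n}(a))$ to $(X,aH+\pi^*B)$ once $\deg B$ is large. We give a short proof which treats all $n$, $a$ and $p$ together, makes no use of semistability, and is valid in every characteristic. It rests on the observation that the Koszul cycles of the fibres form a globally generated bundle whenever $\cE$ is globally generated.

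Over $\C$ we also derive Park's four effective theorems from a single estimate, which holds whenever the fibre satisfies Property $N_p$, and we prove the converse of his theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $L$ be a very ample line bundle on a projective variety $Y$ over an algebraically closed field $\Bbbk$. The ring $R=\bigoplus_{j\ge 0}H^0(Y,L^j)$ is a graded module over $S=\operatorname{Sym}H^0(Y,L)$, and the shape of its minimal free resolution is recorded by the spaces
\[
K_{i,j}(Y,L)=\operatorname{Tor}^S_i(R,\Bbbk)_{i+j}.
\]
The following condition is due to M. Green and R. Lazarsfeld \cite{GL}.

\begin{definition}
The pair $(Y,L)$ has \emph{Property $N_p$} if $K_{i,j}(Y,L)$ vanishes whenever $0\le i\le p$ and $j\ge 2$.
\end{definition}

\noindent Thus $N_0$ is projective normality, and $N_1$ asks in addition that quadrics generate the ideal of $Y$. On a curve of genus $g$, degree $2g+1+p$ is enough for Property $N_p$ by a theorem of Green \cite{Green}.

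We are concerned with ruled varieties. Fix a smooth projective curve $C$ of genus $g$ and a vector bundle $\cE$ of rank $n+1$ on it. Write $\pi:X=\P_C(\cE)\to C$ for the projection and $H$ for the tautological line bundle. We consider $L=aH+\pi^*B$ with $a\ge1$ and $B\in\operatorname{Pic}C$. D. Butler \cite{Butler} obtained Property $N_p$ for $p\le a-1$ when $\pi_*L$ is positive enough. E. Park then showed, over $\C$, that the only restriction on $p$ which one needs is the one coming from the fibre. Our main purpose is to give a simple proof of this result.

\begin{theorem}[E. Park, Theorem 1.1 in \cite{Park}]\label{thm:main}
Let $a\ge1$ and $p\ge0$ be such that Property $N_p$ holds for $(\P^n,\cO_{\P^n}(a))$. Then for some integer $s(a,p)$, every $L=aH+\pi^*B$ with $\deg B\ge s(a,p)$ is very ample and satisfies Property $N_p$.
\end{theorem}

\noindent Our proof works in any characteristic. When $\cE$ is globally generated it gives $s(a,p)=(2p+3)(2g+1)$, independently of $\cE$, $n$ and $a$.

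Let us compare the two proofs. (References to \cite{Park} are to its arXiv version.) We keep Park's first step, which filters the exterior powers of the kernel bundle of $L$ and pushes the pieces down to $C$. One then meets the bundles $\cZ_{k,j}$ of Koszul cycles of the fibres. There are infinitely many of them, since $j$ is unbounded, and the problem is to control them all. In \cite{Park} this is done in five families of pairs $(n,a)$. In two families, the known failure of Property $N_p$ for Veronese embeddings, a codimension count and relative regularity reduce the problem to $j\le2$. Scrolls, ruled surfaces and Veronese surface fibrations each require a separate theorem, the last one with five cases of its own. Every family also uses Butler's slope estimate for kernel bundles and the semistability of tensor products.

All of this can be avoided. After a twist, $\cE$ is globally generated. A Koszul cycle on one fibre is a polynomial expression in a basis of that fibre of $\cE$, and it remains a cycle when the basis is replaced by global sections extending it. So every $\cZ_{k,j}$ is globally generated (Lemma \ref{lem:cycles}). What is left follows from Mumford's lemma on regularity and the vanishing of $H^1$ for line bundles of degree at least $2g-1$.

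Park also gave effective bounds in terms of the minimal slope $\mu^-(\pi_*L)$. Here we do use Butler's estimate, but again no division into cases is needed.

\begin{theorem}\label{thm:effective}
Let $\Bbbk=\C$ and $L=aH+\pi^*B$ with $a\ge1$. Put $\mu=\mu^-(\pi_*L)$ and suppose that $\mu>2g$.
\begin{enumerate}
\item[$(1)$] If $(\P^n,\cO_{\P^n}(a))$ satisfies Property $N_p$ and
\begin{equation}\label{eq:bound}
\mu+\frac{2g^2-2g}{\mu}>3g-1+p,
\end{equation}
then $(X,L)$ satisfies Property $N_p$.
\item[$(2)$] If $(X,L)$ satisfies Property $N_p$, then so does $(\P^n,\cO_{\P^n}(a))$.
\end{enumerate}
\end{theorem}

\noindent The inequality \eqref{eq:bound} is Park's, and part $(1)$ contains Theorems 4.2, 4.5, 4.7 and 4.9 of \cite{Park}; see Remark \ref{rem:recover}. Part $(2)$ is the converse expected in \cite{Park}, where it is proved for $n\ge3$, $a=2$, $p\ge6$ and for $n\ge2$, $a\ge3$, $p\ge3a-2$. For $C\times\P^n$ the converse follows from work of E. Rubei \cite{Ru}.

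We mention two further sources. For $a=1$, Park \cite{Park2} treated projective bundles over a base of any dimension, by reducing to a vanishing statement for $\wedge^iM_{\cF}\otimes\cF^{\otimes h}$ with $\cF=\pi_*L$ (see also Proposition 3.3 in \cite{JT}). Lemma \ref{lem:quotient} below plays that role for arbitrary $a$ over a curve. The $GL_{n+1}$-equivariance of Veronese syzygies, on which that lemma depends, is a standard tool; see \cite{OP}.

In \S2 we fix notation and recall two textbook facts. Theorem \ref{thm:main} is proved in \S3. Theorem \ref{thm:effective} is proved in \S4, and nothing in that section is needed for Theorem \ref{thm:main}.

\section{Notation and Preliminaries}

\subsection{Notations}
The field $\Bbbk$ has arbitrary characteristic until \S4. Projective bundles parametrize rank one quotients, so that $\pi_*\cO_X(dH)=S^d\cE$ for $d\ge0$. For a globally generated vector bundle $\cW$ on a projective variety $Y$, we put
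\[
M_{\cW}=\ker\big(H^0(Y,\cW)\otimes\cO_Y\to\cW\big).
\]
We write $M_a$ for the kernel bundle of $\cO_{\P^n}(a)$.

\subsection{A criterion for Property $N_p$}
Let $0\to K\to W\to L\to0$ be an exact sequence of vector bundles with $L$ of rank one. For $m\ge1$, contraction with $W\to L$ gives the exact sequence
\begin{equation}\label{eq:koszul}
0\to\wedge^mK\to\wedge^mW\to\wedge^{m-1}K\otimes L\to0.
\end{equation}
In particular $\wedge^mK$ is the kernel of the Koszul map $\wedge^mW\to\wedge^{m-1}W\otimes L$. This leads to the usual criterion (\S1 of \cite{EL}).

\begin{lemma}\label{lem:criterion}
For $L$ very ample on $Y$, the following are equivalent.
\begin{enumerate}
\item[$(i)$] $(Y,L)$ satisfies Property $N_p$, and $H^1(Y,L^j)=0$ for $j\ge1$.
\item[$(ii)$] $H^1(Y,\wedge^mM_L\otimes L^j)=0$ for $0\le m\le p+1$ and $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements include $H^1(Y,L^j)=0$ for $j\ge1$, so assume this. Let $m,j\ge1$. Computing $\operatorname{Tor}$ by the Koszul complex, $K_{m-1,j+1}(Y,L)$ is the cokernel of
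\[
\wedge^mH^0(Y,L)\otimes H^0(Y,L^j)\to H^0(Y,\wedge^{m-1}M_L\otimes L^{j+1}).
\]
By \eqref{eq:koszul} with $K=M_L$, twisted by $L^j$, this cokernel is $H^1(Y,\wedge^mM_L\otimes L^j)$.
\end{proof}

\subsection{Globally generated bundles over a curve}

\begin{lemma}\label{lem:curve}
Let $\cW$ be a vector bundle on $C$.
\begin{enumerate}
\item[$(1)$] If $\cW$ is globally generated and $N$ is a line bundle of degree at least $2g-1$, then $H^1(C,\cW\otimes N)=0$.
\item[$(2)$] If $A$ is a very ample line bundle and $H^1(C,\cW\otimes A^{-1})=0$, then $\cW$ is globally generated and $H^0(\cW)\otimes H^0(A)\to H^0(\cW\otimes A)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(1)$, $\cW\otimes N$ is a quotient of a sum of copies of $N$, and $H^1$ is right exact on a curve. Part $(2)$ is Mumford's lemma for a $0$-regular sheaf; see Lecture 14 in \cite{Mumford}.
\end{proof}

\section{Koszul Cycles and Property $N_p$ of Ruled Varieties}

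\noindent Fix $a\ge1$. For $k\ge0$ and $j\ge1$, define
\[
\cG=\ker\big(\pi^*S^a\cE\to\cO_X(aH)\big),\qquad
\cZ_{k,j}=\pi_*\big(\wedge^k\cG\otimes\cO_X(ajH)\big).
\]
By \eqref{eq:koszul} and the left exactness of $\pi_*$, the sheaf $\cZ_{k,j}$ is the kernel of the Koszul map
\begin{equation}\label{eq:partial}
\begin{aligned}
\wedge^kS^a\cE\otimes S^{aj}\cE&\longrightarrow\wedge^{k-1}S^a\cE\otimes S^{a(j+1)}\cE,\\
f_1\wedge\dots\wedge f_k\otimes h&\longmapsto\sum_t(-1)^{t-1}f_1\wedge\dots\wedge\widehat{f_t}\wedge\dots\wedge f_k\otimes f_th,
\end{aligned}
\end{equation}
whose target is zero when $k=0$. For a vector space $U$, let $Z_{k,j}(U)$ be the kernel of the same map with $U$ in place of $\cE$.

\begin{lemma}\label{lem:cycles}
If $\cE$ is globally generated, then so is every $\cZ_{k,j}$.
\end{lemma}

\begin{proof}
Given $x\in C$, choose a subspace $U\subset H^0(C,\cE)$ such that $U\otimes\cO_C\to\cE$ is an isomorphism near $x$. Since \eqref{eq:partial} is natural in $\cE$, we obtain a map $Z_{k,j}(U)\otimes\cO_C\to\cZ_{k,j}$. It is defined on all of $C$ and is an isomorphism near $x$.
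\end{proof}

The next lemma is the reduction to the curve used in \S3 of \cite{Park}.

\begin{lemma}\label{lem:reduction}
Suppose that $(\P^n,\cO_{\P^n}(a))$ satisfies Property $N_p$, that $L=aH+\pi^*B$ is very ample, and that $\cF=\pi_*L=S^a\cE\otimes B$ is globally generated. Then $(X,L)$ satisfies Property $N_p$ provided that
\begin{equation}\label{eq:vanishing}
H^1(C,\wedge^iM_{\cF}\otimes\cZ_{k,j}\otimes B^{k+j})=0
\end{equation}
for all $i,k\ge0$ with $i+k\le p+1$ and all $j\ge1$.
\end{lemma}

\begin{proof}
The evaluation map of $L$ is the composite of the surjections $H^0(C,\cF)\otimes\cO_X\to\pi^*\cF\to L$. Taking kernels, we get
\begin{equation}\label{eq:kernels}
0\to\pi^*M_{\cF}\to M_L\to\cG\otimes\pi^*B\to0.
\end{equation}
Hence $\wedge^mM_L\otimes L^j$ has a filtration with graded pieces
\begin{equation}\label{eq:pieces}
\pi^*(\wedge^iM_{\cF}\otimes B^{k+j})\otimes\wedge^k\cG\otimes\cO_X(ajH),\qquad i+k=m.
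\end{equation}
Let $0\le m\le p+1$ and $j\ge1$. Over an open subset of $C$ which trivializes $\cE$, the bundle $\wedge^k\cG\otimes\cO_X(ajH)$ is the pullback of $\wedge^kM_a(aj)$ from $\P^n$. By Lemma \ref{lem:criterion} on $\P^n$, we have $H^1(\P^n,\wedge^kM_a(aj))=0$. So $R^1\pi_*$ of \eqref{eq:pieces} vanishes, and by the Leray spectral sequence its $H^1$ is the group in \eqref{eq:vanishing}. Therefore $H^1(X,\wedge^mM_L\otimes L^j)=0$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Replacing $\cE$ by $\cE\otimes N$ for a line bundle $N$ leaves $X$ and $L$ unchanged if we also replace $B$ by $B\otimes N^{-a}$. So we may assume that $\cE$ is globally generated. Suppose that
\[
\deg B\ge(2p+3)(2g+1).
\]
Then $L$ is very ample, because it is the restriction of $B\boxtimes\cO(a)$ to $X\subset C\times\P H^0(C,\cE)$.

Fix a line bundle $A$ of degree $2g+1$ on $C$. It is very ample and $H^1(C,A)=0$. Since $\cF\otimes A^{-1}=S^a\cE\otimes(B\otimes A^{-1})$, Lemma \ref{lem:curve}$(1)$ gives $H^1(C,\cF\otimes A^{-1})=0$. By Lemma \ref{lem:curve}$(2)$, $\cF$ is globally generated and the sequence
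\[
0\to M_{\cF}\otimes A\to H^0(C,\cF)\otimes A\to\cF\otimes A\to0
\]
is exact on global sections. Thus $H^1(C,M_{\cF}\otimes A)=0$. Applying Lemma \ref{lem:curve}$(2)$ once more, we see that $M_{\cF}\otimes A^2$ is globally generated.

Now write the bundle in \eqref{eq:vanishing} as
\[
\big(\wedge^i(M_{\cF}\otimes A^2)\otimes\cZ_{k,j}\big)\otimes\big(B^{k+j}\otimes A^{-2i}\big).
\]
The first factor is globally generated by Lemma \ref{lem:cycles}. The second is a line bundle of degree at least $\deg B-2(p+1)(2g+1)\ge2g+1$. So \eqref{eq:vanishing} holds by Lemma \ref{lem:curve}$(1)$, and Lemma \ref{lem:reduction} finishes the proof.
\end{proof}

\section{Effective Bounds and the Converse}

\noindent In this section $\Bbbk=\C$, and we keep the notation of \S3.

\subsection{Slopes}
The minimal slope $\mu^-(\cW)$ of a vector bundle on $C$ is the least value of $\deg/\operatorname{rank}$ on its nonzero quotient bundles. It cannot decrease on passing to a quotient. We quote the following from \S1 and \S2 of \cite{Butler}.

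\begin{theorem}\label{thm:slopes}
Let $\cW$ and $\cW'$ be vector bundles on $C$, and let $\nu=\mu^-(\cW)$.
\begin{enumerate}
\item[$(1)$] $\mu^-(\cW\otimes\cW')=\nu+\mu^-(\cW')$.
\item[$(2)$] $H^1(C,\cW)=0$ if $\nu>2g-2$.
\item[$(3)$] If $\nu>2g$, then $\cW$ is globally generated, $\cO_{\P_C(\cW)}(1)$ is very ample, and $\mu^-(M_{\cW})\ge-\nu/(\nu-g)$.
\end{enumerate}
\end{theorem}

\noindent From now on $\mu=\mu^-(\cF)>2g$. Then $\cF$ is globally generated, and $L$ is very ample because it is the restriction of the tautological bundle under the relative Veronese embedding $X\subset\P_C(\cF)$. The following lemma takes the place of Lemma \ref{lem:cycles}.

\begin{lemma}\label{lem:quotient}
$\cZ_{k,j}\otimes B^{k+j}$ is a quotient of $\cF^{\otimes(k+j)}$.
\end{lemma}

\begin{proof}
Let $U=\C^{n+1}$. The $GL(U)$-module $Z_{k,j}(U)$ is a submodule of $\wedge^kS^aU\otimes S^{aj}U$, which is a quotient of $(S^aU)^{\otimes(k+j)}$. By complete reducibility there is an equivariant surjection $(S^aU)^{\otimes(k+j)}\to Z_{k,j}(U)$. It commutes with the transition matrices of $\cE$, so it defines a surjection $(S^a\cE)^{\otimes(k+j)}\to\cZ_{k,j}$. Now twist by $B^{k+j}$.
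\end{proof}

\subsection{The effective bound}

\begin{proof}[\bf Proof of Theorem \ref{thm:effective}$(1)$]
By Lemma \ref{lem:quotient}, the bundle in \eqref{eq:vanishing} is a quotient of $M_{\cF}^{\otimes i}\otimes\cF^{\otimes(k+j)}$. By Theorem \ref{thm:slopes}, the minimal slope of the latter is at least
\[
(k+j)\mu-\frac{i\mu}{\mu-g}\ \ge\ \mu-\frac{(p+1)\mu}{\mu-g}.
\]
The right side exceeds $2g-2$ exactly when $\mu^2-(3g-1+p)\mu+2g^2-2g>0$, which is \eqref{eq:bound}. So \eqref{eq:vanishing} holds and Lemma \ref{lem:reduction} applies.
\end{proof}

\begin{remark}\label{rem:recover}
The pair $(\P^n,\cO_{\P^n}(a))$ has Property $N_p$ for every $p$ when $a=1$, $n=1$ or $n=a=2$ (see \cite{OP}). In these cases Theorem \ref{thm:effective}$(1)$ gives Theorems 4.2, 4.5 and 4.7 of \cite{Park}, and it shows that the additional slope hypothesis in the last of them can be dropped. For arbitrary $n$ and $a$, Property $N_{a+1}$ holds by \cite{BCR}. Hence Theorem 4.9 of \cite{Park} follows too, with its range $p\le a-1$ enlarged to $p\le a+1$.
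\end{remark}

\subsection{The converse}

\begin{proof}[\bf Proof of Theorem \ref{thm:effective}$(2)$]
For $j\ge1$, the bundle $\pi_*L^j$ is a quotient of $\cF^{\otimes j}$, so $H^1(X,L^j)=H^1(C,\pi_*L^j)=0$. Suppose that Property $N_p$ fails for $(\P^n,\cO_{\P^n}(a))$. Let $m$ be minimal such that $H^1(\P^n,\wedge^mM_a(aj))\ne0$ for some $j\ge1$, and fix such a $j$. By Lemma \ref{lem:criterion} we have $1\le m\le p+1$, and it is enough to show that $H^1(X,\wedge^mM_L\otimes L^j)\neq0$.

Put $\cK=\cG\otimes\pi^*B$. The sheaf $\cQ=R^1\pi_*(\wedge^m\cK\otimes L^j)$ is nonzero by the choice of $m$ and $j$. Apply \eqref{eq:koszul} to $0\to\cK\to\pi^*\cF\to L\to0$, twist by $L^j$ and push down to $C$. Since $R^1\pi_*L^j=0$, this exhibits $\cQ$ as a quotient of $\cZ_{m-1,j+1}\otimes B^{m+j}$. So $\cQ$ is globally generated by Lemma \ref{lem:quotient}, and $H^0(C,\cQ)\ne0$.

Over an affine open subset of $C$ the surjection $H^0(C,\cF)\otimes\cO_C\to\cF$ splits, and therefore \eqref{eq:kernels} splits. Over such a subset, $\wedge^mM_L\otimes L^j$ is the direct sum of the pieces \eqref{eq:pieces}. By the minimality of $m$, those with $k<m$ have no $R^1\pi_*$. Hence the natural map $R^1\pi_*(\wedge^mM_L\otimes L^j)\to\cQ$ is an isomorphism. As $C$ is a curve, the Leray spectral sequence now shows that $H^1(X,\wedge^mM_L\otimes L^j)$ surjects onto $H^0(C,\cQ)\ne0$.
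\end{proof}

\begin{corollary}
Suppose that $g=1$ and $\mu>2+p$, or that $g\ge2$ and $\mu\ge3g-1+p$. Then $(X,aH+\pi^*B)$ satisfies Property $N_p$ if and only if $(\P^n,\cO_{\P^n}(a))$ does.
\end{corollary}

\begin{proof}
In both cases $\mu>2g$ and \eqref{eq:bound} holds.
\end{proof}

\end{document}
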